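\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\id}{{\rm id}}
\newcommand{\nd}{\noindent}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\x}{{\bf x}}
\newcommand{\z}{{\bf z}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Co-tame polynomial automorphisms:\\ non-existence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial automorphism is {\it co-tame} if, together with the affine
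automorphisms, it generates a group containing every tame automorphism.
We prove that, in $n\ge 3$ variables, co-tame automorphisms exist only over
rings containing $\Q$. Over a field of characteristic zero, we prove that no
algorithm decides co-tameness when $n$ is large. The first result comes from
an identity satisfied by all automorphisms in characteristic $p$, tame or
not. This identity also extends Anick's approximation theorem to automorphisms
over algebraically closed fields of characteristic $p$.
\end{abstract}

\section{Introduction}

For a nonzero commutative ring $R$, we write $\GA_n(R)$ for the group of
$R$-algebra automorphisms of $R[\x]=R[x_1,\ldots,x_n]$. An endomorphism $\phi$
is recorded as the tuple $(\phi(x_1),\ldots,\phi(x_n))$. Its degree is the
largest degree of an entry, and $J(\phi)$ is its Jacobian determinant. Products
are compositions of ring homomorphisms. The automorphisms of degree one form the
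affine subgroup $\Aff_n(R)$, which contains $\GL_n(R)$. The {\it tame subgroup}
$\T_n(R)$ is generated by $\Aff_n(R)$ and the automorphisms
$$
\ep(f)=(x_1+f,x_2,\ldots,x_n),\qquad f\in R[x_2,\ldots,x_n].
$$
Following Edo~\cite{Edo}, we call $\phi\in\GA_n(R)$ {\it co-tame} if
$\T_n(R)\subset\langle\Aff_n(R),\phi\rangle$.

The notion originates in Derksen's theorem that $\ep(x_2^2)$ is co-tame when
$n\ge3$ and $\Q\subset R$ (see \cite[Thm.\ 5.2.1]{Essen}, and \cite[\S3]{Ku}
for this generality). It raises two questions. Over which rings do co-tame
automorphisms exist? When they exist, how can they be recognized?

On the first question, Maubach--Willems~\cite{MW} conjectured that $\T_n(\F_q)$
is not generated by $\Aff_n(\F_q)$ and finitely many further elements.
Bara\'nczuk--\'Slusarski~\cite{BS} recently proved this by iterating the Cartier
operator on a flux of tame automorphisms. This does not by itself exclude
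co-tame automorphisms which are not tame. Non-tame automorphisms do exist in
positive characteristic~\cite{KuN}, and in characteristic zero Nagata's
automorphism is co-tame~\cite{Edo}. The difficulty is that no generators of
$\GA_n(R)$ are available for $n\ge3$, so a property of all automorphisms cannot
be checked on generators.

On the second question, large classes of co-tame automorphisms in characteristic
zero were found by Bodnarchuk~\cite{Bod}, Edo~\cite{Edo} and
Edo--Lewis~\cite{EL2}. In the other direction, Edo--Lewis~\cite{EL1}
constructed tame automorphisms in three variables which are neither affine nor
co-tame. Kuroda~\cite{Ku} then studied the weaker condition
$\T_n(R)\subset\langle\Aff_{n+1}(R),\phi\rangle$, called {\it stable
co-tameness}. For algebras over an infinite field he gave a complete criterion,
which is read off from the monomials of $\phi$. Over a field of characteristic
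zero, it says that every non-affine automorphism is stably co-tame.

Here we answer both questions for co-tameness itself. Co-tame automorphisms exist
only in the case covered by Derksen's theorem (Corollary~\ref{cor:exist}).
Over a field of characteristic zero, co-tameness is undecidable for large $n$
(Theorem~\ref{thm:undec}), so Kuroda's criterion has no effective counterpart
without the additional variable. The proof of the first result also shows that,
over an algebraically closed field of characteristic $p$, every automorphism is
approximated to any order by tame ones (Theorem~\ref{thm:approx}).

Section~\ref{sect:main} contains the statements. Sections~\ref{sect:p} and
\ref{sect:approx} treat positive characteristic, and Sections~\ref{sect:switch}
and \ref{sect:undec} treat characteristic zero. The two parts are independent.
We close with some remarks in Section~\ref{sect:rmk}.

\section{Main results}\label{sect:main}

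We assume that $n\ge2$ throughout.

\begin{thm}\label{thm:p}
Let $p$ be a prime which is not a unit of $R$, and let $r\ge1$. Then
$\ep\bigl((x_2\cdots x_n)^{p^r-1}\bigr)$ does not belong to the subgroup
generated by all elements of $\GA_n(R)$ of degree less than $(1-1/n)p^r$.
\end{thm}

Together with Derksen's theorem, this gives the following corollary.

\begin{cor}\label{cor:exist}
For $n\ge3$, the following conditions are equivalent.

\nd{\rm (a)} $R$ contains $\Q$.

\nd{\rm (b)} $\GA_n(R)$ has a co-tame element.

\nd{\rm (c)} $\T_n(R)\subset\langle S\rangle$ for some subset $S$ of $\GA_n(R)$
of bounded degree.
\end{cor}

In particular, for $R=\F_q$ or $\Z$, no subgroup of $\GA_n(R)$ containing
$\T_n(R)$ is finitely generated.

In characteristic zero, Anick~\cite{Anick} proved that the tame subgroup is dense
in the automorphism group for the $\m$-adic topology, where
$\m:=(x_1,\ldots,x_n)$. The identity behind Theorem~\ref{thm:p} gives the same
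conclusion in characteristic $p$, and also a lifting theorem. We denote by
$W_r(k)$ the ring of Witt vectors of length $r$.

\begin{thm}\label{thm:approx}
Let $k$ be a perfect field of characteristic $p>0$, and $\phi\in\GA_n(k)$.

\nd{\rm (i)} If $k$ is algebraically closed, then for each $d\ge1$ there exists
$\tau\in\T_n(k)$ with $\tau(x_i)\equiv\phi(x_i)\pmod{\m^{d+1}}$ for all $i$.

\nd{\rm (ii)} If $J(\phi)=1$, then for each $r\ge1$ there exists
$\Phi\in\GA_n(W_r(k))$ with $J(\Phi)=1$ which reduces to $\phi$.
\end{thm}

We turn to characteristic zero.

\begin{thm}\label{thm:undec}
There exists an integer $n_0$ such that the following hold for every field $k$ of
characteristic zero.

\nd{\rm (i)} For each fixed $n\ge n_0$, no algorithm decides whether a given
$\phi\in\T_n(\Q)$ is co-tame as an element of $\GA_n(k)$. This remains so if
$\deg\phi$ is bounded by a suitable constant.

\nd{\rm (ii)} For each fixed $n\ge4$, no algorithm decides whether a given finite
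subset $S$ of $\T_n(\Z)$ satisfies $\langle\Aff_n(k),S\rangle=\T_n(k)$.
\end{thm}

The proof converts membership in a linear group into co-tameness. By a
{\it sign group} we mean a subgroup $V$ of $\SL_n(\Z)$ which consists of diagonal
matrices and fixes $x_1$. We put $\ep:=\ep(x_2^2)$, which commutes with every
sign group.

\begin{thm}\label{thm:switch}
Let $n\ge3$, and let $V$ be a sign group. There exists $t\in\T_n(\Z)$ such that,
for every field $k$ of characteristic zero and every $w\in\GL_n(k)$, the
automorphism
$$\phi_w:=\ep\,t\,w\,t^{-1}$$
is not affine and has the following properties.

\nd{\rm (i)} Let $H$ be a subgroup of $\GL_n(k)$ containing $V$ and $w^{-1}Vw$.
Then $\langle\Aff_n(k),tHt^{-1},\phi_w\rangle=\T_n(k)$ if and only if $w\in H$.

\nd{\rm (ii)} $\phi_w$ is co-tame if and only if $w\in\langle V,w^{-1}Vw\rangle$.
\end{thm}

Taking $V=\{\id\}$ and $w\ne\id$, we see that $\Aff_n(k)$ is not a maximal
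subgroup of $\T_n(k)$ for any $n\ge3$. For $n=3$ this is the theorem of
\cite{EL1}.

\section{Proof of Theorem~\ref{thm:p}}\label{sect:p}

Let $k$ be an algebraically closed field of characteristic $p>0$. We first recall
the Cartier operator (cf.~\cite[\S7]{Katz}). Let $A$ be $k[y_1,\ldots,y_m]$ or
$k[[y_1,\ldots,y_m]][1/(y_1\cdots y_e)]$, where $0\le e\le m$. Since
$y_1,\ldots,y_m$ is a $p$-basis, $\Omega^1_{A/k}$ is free on $dy_1,\ldots,dy_m$.
Each differential form is uniquely written as $\eta=\sum_\mu y^\mu\eta_\mu$,
where $\mu\in\Z^m$ and $\eta_\mu$ is a $k$-linear combination of wedge products
of the $dy_i/y_i$. With $[\mu]:=\sum_i\mu_i\,dy_i/y_i$, we have
$d\eta=\sum_\mu y^\mu[\mu]\wedge\eta_\mu$. For closed $\eta$, put
\begin{equation}\label{eq:C}
C\eta:=\sum_\mu y^\mu\eta_{p\mu}^{1/p},
\end{equation}
where the $p$-th root is taken coefficientwise. The kernel of $C$ consists of the
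exact forms, and $C$ induces the inverse of the map
$$
f\,dg_1\wedge\cdots\wedge dg_j\longmapsto
f^p(g_1\cdots g_j)^{p-1}dg_1\wedge\cdots\wedge dg_j
$$
from forms to cohomology classes. Hence $C$ is independent of the coordinates,
and commutes with all $k$-algebra homomorphisms between such rings.

Let $Z_\infty(A)$ be the $k$-vector space of $(n-1)$-forms $\eta$ such that
$\eta,C\eta,C^2\eta,\ldots$ are all closed. It contains the exact forms, and has
the following properties.

\smallskip

\nd (A) A $k$-algebra homomorphism $A\to A'$ sends $Z_\infty(A)$ into
$Z_\infty(A')$.

\nd (B) If $m=n-1$, then every $(n-1)$-form belongs to $Z_\infty(A)$.

\nd (C) An $(n-1)$-form $\eta$ over $\kx$ belongs to $Z_\infty:=Z_\infty(\kx)$
if and only if $[\nu]\wedge\eta_{p^j\nu}=0$ for all $j\ge0$ and $\nu\in\Z^n$.
In particular, $Z_\infty$ is graded.

\smallskip

Here and below, $x_i$ and $dx_i$ have degree one. Set
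$$
\omega:=dx_1\wedge\cdots\wedge dx_n,\qquad
\alpha:=x_1\,dx_2\wedge\cdots\wedge dx_n,\qquad
c(\phi):=J(\phi)^{-1}\phi(\alpha)-\alpha
$$
for $\phi\in\GA_n(k)$. Since $d\alpha=\omega$, the {\it flux} $c(\phi)$ is closed.
The idea of iterating $C$ on a flux is due to \cite{BS}. The following theorem is
easy for tame $\phi$ by (A) and (B). The point is that it holds for all $\phi$.

\begin{thm}\label{thm:flux}
$c(\phi)$ belongs to $Z_\infty$ for every $\phi\in\GA_n(k)$.
\end{thm}

Fix $\phi$, and put $\alpha':=J(\phi)^{-1}\phi(\alpha)$. By a {\it model} we mean
a smooth variety $Y$ with function field $k(\x)$, together with a simple normal
crossing divisor $D$, such that on $Y\setminus D$ the $x_i$ are regular and
$\omega$ has no zeros. For a closed point $y\in Y$, let $A_y$ be obtained from
$\widehat{\mathcal O}_{Y,y}$ by inverting a local equation of $D$. We call the
model {\it good} if, for each closed point $y$, there exists a $k$-derivation
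$\xi$ of $\widehat{\mathcal O}_{Y,y}$ tangent to every component of $D$ such that
\begin{equation}\label{eq:good}
\alpha'-\iota_\xi\omega\in Z_\infty(A_y).
\end{equation}
Here $\iota_\xi$ denotes contraction, and $\xi$ is tangent to a divisor if it
preserves its ideal. A nonempty open subset of a good model is good.

\begin{lem}\label{lem:blow}
Let $(Y,D)$ be a good model, and $Z\subset D$ a smooth closed subvariety which
is contained in every component of $D$ that it meets. Then the blow-up $Y'$ of
$Y$ along $Z$, with the reduced preimage $D'$ of $D$, is a good model.
\end{lem}
\begin{proof}
Only points over $Z$ need attention. At a closed point $y\in Z$, choose regular
parameters $y_1,\ldots,y_n$ of $\mathcal O_{Y,y}$ such that
$$D=\{y_1\cdots y_e=0\},\qquad Z=\{y_1=\cdots=y_l=0\},\qquad e\le l.$$
In these coordinates it is clear that $(Y',D')$ is a model. Write
$$\omega=U\,y_1^{\nu_1}\cdots y_e^{\nu_e}\,dy_1\wedge\cdots\wedge dy_n$$
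with $U$ a unit, and take $\xi$ as in (\ref{eq:good}). For $i>e$, let $g_i$ be
the power series obtained from $U\xi(y_i)$ by setting $y_i=0$, and put
$\xi_i:=U^{-1}g_i\,\partial/\partial y_i$. The form
$$
\iota_{\xi_i}\omega=\pm g_i\,y_1^{\nu_1}\cdots y_e^{\nu_e}\bigwedge_{j\ne i}dy_j
$$
involves only the $n-1$ variables other than $y_i$. It therefore belongs to
$Z_\infty(A_y)$ by (A) and (B). So we may replace $\xi$ by $\xi-\sum_{i>e}\xi_i$.
Then $y_i$ divides $\xi(y_i)$ for every $i$, that is,
$\xi=\sum_{i=1}^nh_iy_i\,\partial/\partial y_i$ with
$h_i\in\widehat{\mathcal O}_{Y,y}$.

In each standard chart of $Y'$, with coordinates $y'_1,\ldots,y'_n$, the
derivation $y_i\,\partial/\partial y_i$ is an integral linear combination of the
$y'_j\,\partial/\partial y'_j$. Hence it is regular and tangent to the components
of $D'$. For a closed point $y'$ over $y$, the same expression for $\xi$ thus
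defines a derivation of $\widehat{\mathcal O}_{Y',y'}$ tangent to these
components. It satisfies (\ref{eq:good}) by (A), applied to $A_y\to A_{y'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Let $Y_0$ be the projective space with affine coordinates $u_i:=\phi(x_i)$, and
$D_0$ its hyperplane at infinity. We have $\alpha'=\iota_\xi\omega$ for
$\xi=u_1\,\partial/\partial u_1$, which is regular on $Y_0$ and tangent to $D_0$.
Hence $(Y_0,D_0)$ is a good model.

Let $\PP^n$ be the projective space with affine coordinates $x_1,\ldots,x_n$, and
$E$ its hyperplane at infinity. The center of ${\rm ord}_E$ on $Y_0$ lies in
$D_0$. We use Zariski's lemma: if one repeatedly blows up the center of a
divisorial valuation, then after finitely many steps the local ring of the center
is the valuation ring \cite[Lemma~2.45]{KM}. This holds in every characteristic,
and concerns only the generic points of the centers. Before each blow-up we may
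therefore shrink the model, so that the center satisfies the assumptions of
Lemma~\ref{lem:blow}. It follows that some open subset of $(\PP^n,E)$ meeting $E$
is a good model.

Take a closed point $y$ of $E$ in this subset, and regular parameters
$y_1,\ldots,y_n$ at $y$ with $E=\{y_1=0\}$. Since $x_1\,\partial/\partial x_1$ is
also regular and tangent to $E$, we obtain
$$
c(\phi)=\eta+\beta,\qquad \eta\in Z_\infty(A_y),\qquad \beta=\iota_\xi\omega
$$
for some $\xi$ tangent to $E$. As $\omega$ has a pole of order $n+1$ along $E$,
every nonzero term $y^\mu\beta_\mu$ of $\beta$ has $\mu_1\ge-n$.

Assume that $C^jc(\phi)$ is closed for $0\le j<r$, where $r\ge1$. Then the same
holds for $\beta$, and $dC^rc(\phi)=dC^r\beta$. By (\ref{eq:C}), every term of
the right-hand side has $\mu_1\ge-n/p^r>-n$. The left-hand side is $g\omega$ for
some $g\in\kx$. If $g\ne0$, it has a term with $\mu_1=-n-\deg g\le-n$. Hence
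$g=0$, and the theorem follows by induction on $r$.
\end{proof}

We now prove Theorem~\ref{thm:p}. There is a homomorphism from $R$ to an
algebraically closed field $k$ of characteristic $p$, and the induced map on
automorphisms does not increase degrees. So we may assume that $R=k$. The space
$B_r:=\{\eta\in Z_\infty\mid C^r\eta=0\}$ is stable under $\GA_n(k)$, and
$$c(\phi\psi)=J(\phi)^{-1}\phi(c(\psi))+c(\phi).$$
Hence $G_r:=\{\phi\in\GA_n(k)\mid c(\phi)\in B_r\}$ is a subgroup.

Suppose that $n\deg\phi<(n-1)p^r$. By Theorem~\ref{thm:flux}, $C^rc(\phi)$ is
defined. Its terms have degree at most $n(\deg\phi)/p^r<n-1$, while a nonzero
$(n-1)$-form has degree at least $n-1$. Thus $\phi\in G_r$. On the other hand,
$c(\ep(f))=f\,dx_2\wedge\cdots\wedge dx_n$. For $f=(x_2\cdots x_n)^{p^r-1}$, its
image under $C^r$ is $dx_2\wedge\cdots\wedge dx_n\ne0$. Therefore
$\ep(f)\notin G_r$, which proves Theorem~\ref{thm:p}.

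\section{Proof of Theorem~\ref{thm:approx}}\label{sect:approx}

We begin with (i). Since $\GA_2(k)=\T_2(k)$ by the theorem of Jung and van der
Kulk (cf.~\cite[\S5.1]{Essen}), we assume that $n\ge3$.

We identify a derivation $\xi$ of $\kx$ with the $(n-1)$-form $\iota_\xi\omega$.
If $J(\gamma)=1$, then $\gamma\xi\gamma^{-1}$ corresponds to
$\gamma(\iota_\xi\omega)$. By (C) we have $Z_\infty=\bigoplus_{e\ge0}L_e$, where
$L_e$ consists of the $\xi\in Z_\infty$ with all $\xi(x_i)$ homogeneous of degree
$e$. Put $\partial_i:=\partial/\partial x_i$. We call $\xi=f\partial_i$
{\it elementary of degree $e$} if $f$ is a scalar multiple of a monomial of
degree $e$ not involving $x_i$. In this case $\xi\in L_e$ by (A) and (B), and
$x_j\mapsto x_j+\xi(x_j)$ defines a tame automorphism $\ep_\xi$.

Let $G$ be the group generated by the $\ep_\xi$ with $\xi$ elementary of positive
degree. Let $M_e$ be the span of the $\gamma\xi\gamma^{-1}$, where $\gamma\in G$
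and $\xi$ is elementary of degree at least $e$. Since $G$ preserves $\m$, we have
$M_e\subset\bigoplus_{j\ge e}L_j$.

\begin{lem}\label{lem:span}
$M_2=\bigoplus_{e\ge2}L_e$.
\end{lem}
\begin{proof}
If $\xi$ is elementary of positive degree, then $[\xi,M_e]\subset M_e$. Indeed,
this follows by conjugating with $\ep_{s\xi}$ for $s\in k$ and taking the
coefficient of $s$. Up to permuting the variables, the exact forms are spanned by
the $d(x_1^ix_2^jg\,dx_3\wedge\cdots\wedge dx_n)$, where $g$ is a monomial in
$x_3,\ldots,x_n$. Such a form corresponds to
$$\pm[x_1^i\partial_2,\ x_2^jg\,\partial_1].$$
This is elementary if $ij=0$. Otherwise both entries are elementary of positive
degree, and if the bracket has degree at least two, then so does one of the
entries. Hence $M_0$ contains all exact forms, and $M_2$ contains those in
$\bigoplus_{e\ge2}L_e$.

Next, $C$ sends $f^p(x_2\cdots x_n)^{p-1}dx_2\wedge\cdots\wedge dx_n$ to
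$f\,dx_2\wedge\cdots\wedge dx_n$. Since $n\ge3$, each elementary derivation is
thus the image of one of degree at least two. As $C$ commutes with $G$, we get
$M_0\subset C(M_2)$. So if $\eta\in Z_\infty$ and $C\eta\in M_0$, then $\eta$ is
the sum of an element of $M_2$ and an exact form, and in particular
$\eta\in M_0$. Every $\eta\in Z_\infty$ is killed by a power of $C$ for degree
reasons. By induction on this power, every $\eta\in Z_\infty$ is such a sum. If
$\eta\in\bigoplus_{e\ge2}L_e$, then the exact summand also belongs to $M_2$.
\end{proof}

Let $U$ be the algebraic group of automorphisms of $\kx/\m^{d+1}$ which are the
identity modulo $\m^2$. Let $U'\subset U$ be generated by the images of the
one-parameter groups $s\mapsto\gamma\ep_{s\xi}\gamma^{-1}$, where $\gamma\in G$
and $\xi$ is elementary of degree at least two. A subgroup generated by connected
algebraic subgroups is closed \cite[Prop.~2.2]{Borel}. So $U'$ is an algebraic
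group, and each of its elements comes from $\T_n(k)$. Its tangent space at the
identity contains the truncation of $M_2$. By Lemma~\ref{lem:span},
\begin{equation}\label{eq:dim}
\dim U'\ge\sum_{e=2}^d\dim L_e.
\end{equation}

Suppose that $\psi\in\GA_n(k)$ satisfies
$\psi(x_i)\equiv x_i+\xi(x_i)\pmod{\m^{e+1}}$, with all $\xi(x_i)$ homogeneous of
degree $e\ge2$. Then $J(\psi)=1$, and the part of $c(\psi)$ of degree $n+e-1$ is
the Lie derivative $\iota_\xi\omega+d\iota_\xi\alpha$ of $\alpha$.
Theorem~\ref{thm:flux} therefore gives
\begin{equation}\label{eq:lead}
\xi\in L_e.
\end{equation}
Let $U'_e$ consist of the elements of $U'$ which are the identity modulo $\m^e$.
By (\ref{eq:lead}), taking terms of degree $e$ defines a homomorphism of algebraic
groups $U'_e\to L_e$ with kernel $U'_{e+1}$, for $2\le e\le d$. By
(\ref{eq:dim}), each of these has an image of full dimension, and so is
surjective.

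Now write $\phi=\psi\eta$ with $\eta$ affine and $\psi\equiv\id$ modulo $\m^2$.
By (\ref{eq:lead}) and the surjectivity just proved, we can remove the terms of
$\psi$ of degrees $2,\ldots,d$ in turn by composing with tame automorphisms which
are the identity modulo $\m^2$. This proves (i).

We next prove (ii). Let $W$ be the ring of Witt vectors of $k$. An endomorphism of
$W_r(k)[\x]$ which reduces to an automorphism is an automorphism, since $p$ is
nilpotent. So it suffices to find an endomorphism $\Phi$ of $W[\x]$ lifting
$\phi$ with $J(\Phi)\equiv1\pmod{p^r}$. For $r=1$ any lift will do. Assume that
$J(\Phi)=1+p^rg$, and write
$$
g=\sum_\mu g_\mu\frac{x^\mu}{x_1\cdots x_n},\qquad
\Phi(\alpha)-\alpha=\sum_\mu x^\mu\eta_\mu,
$$
where $\mu_1,\ldots,\mu_n\ge1$ in the first sum. Since
$d(\Phi(\alpha)-\alpha)=p^rg\omega$, we have
$$[\mu]\wedge\eta_\mu=p^rg_\mu\,\omega/(x_1\cdots x_n).$$
For each $\mu$ with $g_\mu\ne0$, write $\mu=p^j\nu$ and choose $i$ with
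$p\nmid\nu_i$. By Theorem~\ref{thm:flux} and (C), applied over an algebraic
closure of $k$, we have $[\nu]\wedge\eta_\mu\equiv0\pmod p$. Hence
$p^rg_\mu/\mu_i\in pW$. Define $\Psi_\mu$ by
$$
x_i\longmapsto x_i-\frac{p^rg_\mu}{\mu_i}\cdot\frac{x_ix^\mu}{x_1\cdots x_n},
$$
the other variables being fixed. Then $\Psi_\mu\equiv\id\pmod p$ and
$J(\Psi_\mu)=1-p^rg_\mu x^\mu/(x_1\cdots x_n)$. By the chain rule, the composite
of $\Phi$ and all the $\Psi_\mu$ is a lift of $\phi$ whose Jacobian is $1$ modulo
$p^{r+1}$. This proves (ii) by induction.

\section{Proof of Theorem~\ref{thm:switch}}\label{sect:switch}

In this section, $k$ is a field of characteristic zero, $n\ge3$ and $a:=41$. None
of the constants below depends on $k$. The automorphism $t$ will be a high power
of the shift of a recurrence. We first estimate degrees along such recurrences,
and then use a ping-pong argument.

A {\it degree} is a function $\delta=\delta_\phi:=\deg\circ\,\phi$ with
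$\phi\in\GA_n(k)$, defined on polynomials and on differential forms, where
$\delta(0)=-\infty$. It is nonnegative on nonzero forms, and at least one on
non-constant polynomials. It satisfies
$$
\delta(dF)\le\delta(F),\quad \delta(F\eta)=\delta(F)+\delta(\eta),\quad
\delta(\eta\wedge\eta')\le\delta(\eta)+\delta(\eta').
$$
The first lemma is a variant of the inequality of Shestakov--Umirbaev~\cite{SU},
in the language of differential forms used by Kuroda~\cite{KuSU}.

\begin{lem}\label{lem:SU}
Let $g_1,\ldots,g_r\in\kx$ be algebraically independent, and put
$\nabla:=\sum_i\delta(g_i)-\delta(dg_1\wedge\cdots\wedge dg_r)$. Let
$0\ne F\in k[g_1,\ldots,g_r]$ and $1\le q\le r$. Write
$F=\sum_\beta F_\beta\,g^\beta$, where $g^\beta=g_1^{\beta_1}\cdots g_q^{\beta_q}$
and $F_\beta\in k[g_{q+1},\ldots,g_r]$. If $e$ is the total degree of $F$ in
$g_1,\ldots,g_q$, then $\delta(F_\beta\,g^\beta)\le\delta(F)+e\nabla$ for all
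$\beta$.
\end{lem}
\begin{proof}
Put $\vartheta_i:=g_i\,\partial/\partial g_i$. Since
$$
(\vartheta_iF)\,dg_1\wedge\cdots\wedge dg_r
=\pm g_i\,dF\wedge\bigwedge_{j\ne i}dg_j,
$$
the operator $\vartheta_i$ raises $\delta$ by at most $\nabla$, and $\nabla\ge0$.
For $|\beta|\le e$, the operator
$\binom{e-\vartheta_1-\cdots-\vartheta_q}{e-|\beta|}
\prod_{i=1}^q\binom{\vartheta_i}{\beta_i}$ has degree $e$ in the $\vartheta_i$,
and sends $F$ to $F_\beta\,g^\beta$.
\end{proof}

A sequence $(z_i)_{i\in\Z}$ in $\kx$ is called a {\it chain} if
$\z_s:=(z_{s+1},\ldots,z_{s+n})$ generates $\kx$ for every $s$, and
\begin{equation}\label{eq:rec}
z_{i+n}=z_i+P_i(z_{i+1},\ldots,z_{i+n-1})\qquad(i\in\Z),
\end{equation}
where $P_i$ is the sum of $\pm(T_1\cdots T_{n-1})^a$ and a linear combination of
proper divisors of this monomial. The reversed sequence $(z_{-i})$ is again a
chain, and so is the image of a chain under an automorphism.

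Fix a chain and a degree $\delta$, and put $d_i:=\delta(z_i)$. The last term of
(\ref{eq:rec}) has degree $m_i:=a(d_{i+1}+\cdots+d_{i+n-1})$. We say that
$\delta$ {\it rises at $b$} if $d_{b+n}\ge d_b$, and {\it falls at $b$} if
$d_{b+n}\le d_b$. Reversing the chain interchanges the two notions. If $\delta$
rises at $b$, then $d_{b+n}\ge m_b\ge ad_{b+1}$, so
$m_{b+1}\ge ad_{b+n}>d_{b+1}$. By induction,
\begin{equation}\label{eq:rise}
d_{i+n}=m_i>d_i\quad\text{and}\quad d_{i+n}\ge ad_{i+n-1}
\qquad\text{for all }i>b.
\end{equation}
Since all $d_i$ are at least one, $\delta$ neither rises everywhere nor falls
everywhere. So there is a least integer at which it rises.

Put $A_s:=k[z_{s+1},\ldots,z_{s+n-1}]$, so that $\kx=A_s[z_s]=A_s[z_{s+n}]$. For
$F\ne0$, let $e_s=e_s(F)$ be the degree of $F$ over $A_s$ in $z_s$, or
equivalently in $z_{s+n}$. When $F$ is written as a polynomial in $\z_s$, its
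degrees in the first and last variables are $e_{s+1}$ and $e_s$, respectively.
Let $w_s(F)$ be the weighted degree of this polynomial, where $z_i$ has weight
$d_i$.

Let $\lambda>a$ be the positive root of
$T^{n-1}=a(1+T+\cdots+T^{n-2})$. We write $u\approx v$ if $0.99\le u/v\le1.01$.
The next lemma bounds the cancellation in $\delta(F)$ uniformly in $\delta$ and
$F$.

\begin{lem}\label{lem:forward}
There exists an integer $M$, depending only on $n$, with the following
properties.

\nd{\rm (i)} If $\delta$ rises at $b$, then there exists $A>0$ such that, for all
$s\ge b+M$, we have $d_i\approx A\lambda^i$ for $s\le i\le s+n$, and
$\delta(F)\ge0.9\,w_s(F)$ whenever $e_{s+1}(F)\le e_s(F)$.

\nd{\rm (ii)} If $\delta$ falls at $b$, then there exists $A>0$ such that, for all
$s\le b-M$, we have $d_i\approx A\lambda^{-i}$ for $s\le i\le s+n$, and
$\delta(F)\ge0.9\,w_s(F)$ whenever $e_s(F)\le e_{s+1}(F)$.
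\end{lem}
\begin{proof}
By reversing the chain, it suffices to prove (i). For $i>b$, the positive vector
$(d_{i+1},\ldots,d_{i+n-1})$ is carried to the next one by a fixed primitive
matrix with Perron root $\lambda$. The first assertion follows from the
Perron--Frobenius theorem, whose convergence is uniform on positive vectors.

Put $\eta_i:=dz_{i+1}\wedge\cdots\wedge dz_{i+n-1}$ and
$\rho_i:=m_i/a-\delta(\eta_i)$, so that $0\le\rho_i\le m_i/a$. By (\ref{eq:rec}),
$$
\eta_{i+1}=\pm\frac{\partial P_i}{\partial T_1}(z_{i+1},\ldots,z_{i+n-1})\,\eta_i
+dz_{i+2}\wedge\cdots\wedge dz_{i+n-1}\wedge dz_i.
$$
With $\sigma:=d_{i+2}+\cdots+d_{i+n-1}$, the first term has degree
$\sigma+m_i-\rho_i$, and the second has degree at most $\sigma+d_i$. For
$i\ge b+2$, we have $m_i=d_{i+n}\ge a^2d_i$ by (\ref{eq:rise}). So the first term
dominates, and $\rho_{i+1}=\rho_i$. Hence, for $s\ge b+n+2$,
\begin{equation}\label{eq:rho}
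\rho_s=\rho_{b+2}\le d_{b+n+2}/a\le d_{s+1}/a,\qquad
d_s<d_{s+1}<\cdots<d_{s+n}=m_s.
\end{equation}

Fix such an $s$, and write $F=\sum_jF_jz_s^j$ with $F_j\in A_s$. By
Lemma~\ref{lem:SU} for $z_{s+1},\ldots,z_{s+n-1}$ with $q=n-1$, and by
(\ref{eq:rho}), each nonzero $F_j$ satisfies
$\delta(F_j)\ge(1-1/a)w_{s-1}(F_j)$. Next we apply Lemma~\ref{lem:SU} to
$z_s,\ldots,z_{s+n-1}$ with $q=1$. Here
$\nabla\le d_s+m_s/a\le2d_{s+n}/a$, so
\begin{equation}\label{eq:step1}
\delta(F)\ge(1-1/a)\,w_{s-1}(F)-2e_sd_{s+n}/a.
\end{equation}

It remains to compare $w_{s-1}$ with $w_s$. Write $F=G(\z_s)$, and let $\bar G$
be the highest homogeneous part of $G$ for the weights $d_{s+1},\ldots,d_{s+n}$.
The expression of $F$ in $\z_{s-1}$ is $G(T_1,\ldots,T_{n-1},T_0+P_s)$, where
$T_j$ stands for $z_{s+j}$. If $T_0$ is given the weight $d_{s+n}$, its highest
part is $\bar G(T_1,\ldots,T_{n-1},T_0+\bar P)$, of weight $w_s(F)$, where
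$\bar P=\pm(T_1\cdots T_{n-1})^a$. Let $T_0^\mu$ be the exact power of $T_0$
dividing this part. Then $(T_n-\bar P)^\mu$ divides $\bar G$, and comparing
degrees in $T_1$ gives $a\mu\le e_{s+1}$. Restoring the weight $d_s$ of $T_0$, we
get
\begin{equation}\label{eq:step2}
w_{s-1}(F)\ge w_s(F)-\mu d_{s+n}\ge w_s(F)-e_{s+1}d_{s+n}/a.
\end{equation}
If $e_{s+1}\le e_s$, then $e_{s+1}d_{s+n}\le e_sd_{s+n}\le w_s(F)$. Thus
(\ref{eq:step1}) and (\ref{eq:step2}) give
$\delta(F)\ge(1-4/a)w_s(F)\ge0.9\,w_s(F)$.
\end{proof}

A rising degree and a falling degree together detect the terms of a chain.

\begin{lem}\label{lem:detect}
Suppose that $\delta$ rises at $b$ and $\delta'$ falls at $b'$, with constants
$A$ and $A'$ as in Lemma~\ref{lem:forward}. Let $b+M\le l<r\le b'-M$, and let
$F\in\kx\setminus k$ satisfy
\begin{equation}\label{eq:window}
\delta(F)<\tfrac12A\lambda^r,\qquad \delta'(F)<\tfrac12A'\lambda^{-l-n}.
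\end{equation}
Then $\delta(F)\delta'(F)\ge0.98AA'$. If $\delta(F)\delta'(F)<3AA'$, then
$F\in k^*z_i+k$ for some $l\le i\le r+n$.
\end{lem}
\begin{proof}
Let $w'_s$ be the weighted degree defined by $\delta'$. Choose $l\le s\le r$ with
$e_s(F)$ minimal. By Lemma~\ref{lem:forward},
$$
\delta(F)\ge0.9\,w_{s-1}(F)\ \text{ if }s>l,\qquad
\delta'(F)\ge0.9\,w'_s(F)\ \text{ if }s<r.
$$
If $s=r$, then $\delta(F)\ge0.9\,\delta(z_r)$. If $s=l$, then
$\delta'(F)\ge0.9\,\delta'(z_{l+n})$. Both contradict (\ref{eq:window}). Hence
$\delta(F)\delta'(F)\ge0.81\,\Pi$, where $\Pi:=w_{s-1}(F)w'_s(F)$.

If $e_s>0$, then $e_{s-1}$ and $e_{s+1}$ are positive, so
$$\Pi\ge\delta(z_{s+n-1})\delta'(z_{s+1})\ge0.98\lambda^{n-2}AA'.$$
If $e_s=0$, then $F\in A_s$ has the same expression in $\z_{s-1}$ and $\z_s$. If
this expression involves $z_i$ and $z_j$ with $i<j$, then
$\Pi\ge\delta(z_j)\delta'(z_i)\ge0.98\lambda AA'$. If it has degree at least two
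in some $z_i$, then $\Pi\ge4\cdot0.98AA'$. In these three cases
$\delta(F)\delta'(F)>3AA'$. In the remaining case $F\in k^*z_i+k$, and
$\delta(F)\delta'(F)=\delta(z_i)\delta'(z_i)\ge0.98AA'$.
\end{proof}

We now choose a chain whose symmetries are prescribed by the sign group $V$. Put
$$
f(x_2,\ldots,x_n):=x_2^4+\sum_{j=2}^nx_j^2+\sum_uu,
$$
where $u$ runs over the $V$-invariant square-free monomials in $x_2,\ldots,x_n$,
including $1$. From now on, $(z_i)$ is the chain with $\z_0=(x_1,\ldots,x_n)$ and
$$
P_i:=\begin{cases}
(T_1\cdots T_{n-1})^a+f(T_1,\ldots,T_{n-1})&\text{if }i\equiv1\pmod n,\\
(T_1\cdots T_{n-1})^a&\text{otherwise.}
\end{cases}
$$
Let $h:=(z_{n+1},\ldots,z_{2n})$. Then $h\in\T_n(\Z)$ and $h(z_i)=z_{i+n}$ for
all $i$. An element ${\rm diag}(\zeta_1,\ldots,\zeta_n)$ of $V$ multiplies each
$z_i$ by $\zeta_i$, with the index read modulo $n$. This is because $a$ is odd,
$\zeta_1=\zeta_1\cdots\zeta_n=1$, and $f$ is invariant. Hence $h$ commutes with
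$V$.

Let $b(\phi)$ be the least integer at which $\delta_\phi$ rises for this chain.
Then $b(\phi h)=b(\phi)-n$.

\begin{prop}\label{prop:rigid}
For all sufficiently large $N$, the following holds. Let $\phi,g\in\GA_n(k)$
satisfy $\deg g^{\pm1}\le4$, $|b(\phi)|\ge N$ and $|b(\phi g)|\ge N$. Then
$g\in V$.
\end{prop}
\begin{proof}
Put $\delta:=\delta_\phi$ and $\delta':=\deg$. Choose the signs in
$y_i:=z_{\pm i}$ and $y'_i:=g(z_{\pm i})$ independently, so that $\delta$ rises
at $-N$ for both chains $(y_i)$ and $(y'_i)$. The degrees of $y_0$ and $y'_0$ are
bounded in terms of $n$. By (\ref{eq:rise}), there is thus a constant $K$,
depending only on $n$, such that $\delta'$ falls at $-K$ for both chains. Put
$l:=-N+M$ and $r:=-K-M$. For $l\le i\le r+n$, Lemma~\ref{lem:forward} gives
$$
\delta(y_i)\approx A\lambda^i,\quad \delta'(y_i)\approx A'\lambda^{-i},\quad
\delta(y'_i)\approx B\lambda^i,\quad \delta'(y'_i)\approx B'\lambda^{-i}.
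$$
Each of $(y_{r+1},\ldots,y_{r+n})$ and $(y'_{r+1},\ldots,y'_{r+n})$ is expressed
in the other by polynomials whose degrees are bounded in terms of $n$. Hence
$(A/B)^{\pm1}$ and $(A'/B')^{\pm1}$ are bounded in terms of $n$.

Let $I$ be a set of $4n$ consecutive integers containing $\lfloor-N/2\rfloor$. If
$N$ is large and $j\in I$, then $y'_j$ satisfies (\ref{eq:window}) for the chain
$(y_i)$, and $y_j$ satisfies it for the chain $(y'_i)$. By the latter fact and
Lemma~\ref{lem:detect},
$$1.03AA'\ge\delta(y_j)\delta'(y_j)\ge0.98BB'.$$
So $\delta(y'_j)\delta'(y'_j)\le1.03BB'<3AA'$, and Lemma~\ref{lem:detect} gives
$y'_j\in k^*y_{i(j)}+k$. Comparing the values of $\delta$ shows that $i(j)-j$ is
independent of $j$. Therefore
$$
g(z_j)=\alpha_jz_{\pi(j)}+\beta_j\quad(j\in I),\qquad \pi(j)=\kappa j+j_0,
$$
for some $\alpha_j\in k^*$, $\beta_j\in k$, $\kappa=\pm1$ and $j_0\in\Z$.

Suppose that $i,i+n\in I$, and put $i':=\min\{\pi(i),\pi(i+n)\}$. Applying $g$ to
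(\ref{eq:rec}), we obtain $\alpha_{i+n}=\alpha_i$ and
\begin{equation}\label{eq:sym}
\kappa\alpha_iP_{i'}(z_{i'+1},\ldots,z_{i'+n-1})+\beta_{i+n}-\beta_i
=P_i\bigl(g(z_{i+1}),\ldots,g(z_{i+n-1})\bigr)
\end{equation}
in the polynomial ring $A_{i'}$. The left-hand side has no terms of total degree
$a(n-1)-1$, so $\beta_{i+1}=\cdots=\beta_{i+n-1}=0$. Thus $\beta_j=0$ except
possibly at the two ends of $I$.

Choose $i\equiv1\pmod n$ with $i,\ldots,i+n$ in the interior of $I$. The constant
terms of (\ref{eq:sym}) show that $i'\equiv1\pmod n$ and $\kappa\alpha_i=1$. Since
$T_1^4$ occurs in $P_i$ and $T_{n-1}^4$ does not, we have $\kappa=1$. Hence $n$
divides $j_0$, and $\zeta:={\rm diag}(\alpha_i,\ldots,\alpha_{i+n-1})$ fixes
$x_1$ and every monomial of $f$. The squares in $f$ force the entries of $\zeta$
to be $\pm1$. The square-free monomials of $f$ are the characters of
$\{\pm1\}^{n-1}$ which are trivial on $V$, so $\zeta\in V$. Now $g$ and
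$h^{j_0/n}\zeta$ agree on $z_i,\ldots,z_{i+n-1}$, and hence are equal. Finally,
$\deg$ rises at $1$ and falls at $0$, so $\deg z_j\ge a$ unless $1\le j\le n$.
Since $\deg g\le4$, we get $j_0=0$.
\end{proof}

Fix $N$ as in Proposition~\ref{prop:rigid}, and put
$$\Omega:=\{\phi\in\GA_n(k)\mid |b(\phi)|\ge N\},\qquad t:=h^N.$$
By (\ref{eq:rise}) and its reverse, we may take $N$ so large that $\Omega$
contains no automorphism of degree at most four.

\begin{cor}\label{cor:pingpong}
Let $r\ge1$, let $g_0,\ldots,g_r\in\GA_n(k)$ satisfy $\deg g_i^{\pm1}\le4$, and
let $s_1,\ldots,s_r$ be nonzero integers. If $g_1,\ldots,g_{r-1}\notin V$, then
$g_0t^{s_1}g_1\cdots t^{s_r}g_r\ne\id$.
\end{cor}
\begin{proof}
Right multiplication by $t^{s_i}$ changes $b$ by at least $3N$, and so sends the
complement of $\Omega$ into $\Omega$. For $0<i<r$, right multiplication by $g_i$
sends $\Omega$ into its complement by Proposition~\ref{prop:rigid}. Since
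$g_0\notin\Omega$, we get $g_0t^{s_1}g_1\cdots t^{s_r}\in\Omega$. But
$g_r^{-1}\notin\Omega$.
\end{proof}

We can now prove Theorem~\ref{thm:switch}. If $w\in V$, then $\phi_w=\ep w$ is
not affine. If $w\notin V$, then $\phi_w$ is not affine by
Corollary~\ref{cor:pingpong}.

Let $\Gamma\subset\T_n(k)$ be the group in (i). If $w\in H$, then
$\ep=\phi_w(twt^{-1})^{-1}$ belongs to $\Gamma$, so $\Gamma=\T_n(k)$ by Derksen's
theorem. Assume that $w\notin H$. We show that $\ep\notin\Gamma$. For
$i,j\in\{0,1\}$ and $u\in H$, put
$$[i,u,j]:=\ep^i\,t\,(w^iuw^{-j})\,t^{-1}\ep^{-j}.$$
Then $tut^{-1}=[0,u,0]$, $\phi_w=[1,\id,0]$ and $\phi_w^{-1}=[0,\id,1]$. So if
$\ep\in\Gamma$, we can write
$$
\ep=\eta_0\,[i_1,u_1,j_1]\,\eta_1\cdots[i_r,u_r,j_r]\,\eta_r,
\qquad\eta_0,\ldots,\eta_r\in\Aff_n(k).
$$
Take such an expression with $r$ minimal. Then $r\ge1$. Recall that $V$ commutes
with $\ep$ and $t$.

Suppose that $w^iuw^{-j}\in V$ for some factor $[i,u,j]$. Then $i=j$, because
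$V\subset H$ and $w\notin H$. So this factor belongs to $V\subset\Aff_n(k)$,
contrary to minimality. Next, suppose that $\ep^{-j}\eta\ep^{i'}\in V$ for some
subword $[i,u,j]\,\eta\,[i',u',j']$. Then $i'=j$, because $\ep$ is not affine, and
hence $\eta\in V$. Since $w^{-j}\eta w^j\in H$, the subword equals
$[i,uw^{-j}\eta w^ju',j']$, again contrary to minimality.

Therefore, after multiplying the expression by $\ep^{-1}$ on the left, we obtain a
word as in Corollary~\ref{cor:pingpong} which equals $\id$. This contradiction
proves (i).

For (ii), put $H:=\langle V,w^{-1}Vw\rangle$. The group
$\langle\Aff_n(k),\phi_w\rangle$ contains $V=tVt^{-1}$ and
$\phi_w^{-1}V\phi_w=t(w^{-1}Vw)t^{-1}$. Hence it equals $\Gamma$, and (ii)
follows from (i).

\section{Proof of Theorem~\ref{thm:undec}}\label{sect:undec}

Mihailova~\cite{Mih} proved that the direct product of two free groups of rank
two has a finitely generated subgroup with undecidable membership problem. This
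product embeds in $\SL_2(\Z)\times\SL_2(\Z)$. Hence there is a fixed subgroup
$\Lambda=\langle m_1,\ldots,m_r\rangle$ of $\SL_4(\Z)$ such that no algorithm
decides whether a given element of $\SL_4(\Z)$ belongs to $\Lambda$.

For (ii), regard $\SL_4(\Z)$ as a subgroup of $\GL_n(\Z)$, and apply
Theorem~\ref{thm:switch} (i) with $V=\{\id\}$ and $H=\Lambda$. For
$w\in\SL_4(\Z)$, the set $S=\{tm_1t^{-1},\ldots,tm_rt^{-1},\phi_w\}$ satisfies
$\langle\Aff_n(k),S\rangle=\T_n(k)$ if and only if $w\in\Lambda$.

For (i), we must encode $\Lambda$ in a group generated by two conjugates of a
sign group. We first pass to involutions.

\begin{lem}\label{lem:inv}
There exist involutions $\iota_1,\ldots,\iota_q\in\GL_{12}(\Z)$ such that
membership in $\Lambda':=\langle\iota_1,\ldots,\iota_q\rangle$ is undecidable.
\end{lem}
\begin{proof}
For distinct $i,j\in\{1,2,3\}$ and $m\in\SL_4(\Z)$, let $\tau_{ij}(m)$ be the
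$3\times3$ block matrix with $m$ at $(i,j)$, $m^{-1}$ at $(j,i)$, the identity at
the remaining diagonal position, and zeros elsewhere. It is an involution. Let
$\Lambda'$ be generated by $\tau_{12}(1)$, $\tau_{23}(1)$ and
$\tau_{12}(m_1),\ldots,\tau_{12}(m_r)$. Since $\Lambda'$ contains the block
permutations, the set of $m$ with $\tau_{ij}(m)\in\Lambda'$ is independent of
$(i,j)$. This set is a group, because
$$
\tau_{21}(m)=\tau_{12}(m^{-1}),\qquad
\tau_{12}(m)\tau_{23}(m')\tau_{12}(m)=\tau_{13}(mm').
$$
All nonzero blocks of elements of $\Lambda'$ belong to $\Lambda$. Hence
$\tau_{12}(m)\in\Lambda'$ if and only if $m\in\Lambda$.
\end{proof}

Put $n_0:=12(2q+1)$, and let $n\ge n_0$. Decompose the space of linear forms over
$\Q$ into copies $W_0,\ldots,W_{2q}$ of $\Q^{12}$ and a complement, on which all
the maps below act trivially. For $1\le i\le q$, let $\sigma_i$ interchange
$W_{2i-1}$ and $W_{2i}$, and let $\sigma'_i$ act by $\iota_i$ on each of these two
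blocks. Both fix the other blocks. These $2q$ involutions commute, have
determinant one, and act trivially on $W_0$. So in a suitable basis
$x_1,\ldots,x_n$ over $\Q$ they generate a sign group $V$.

Let $\pi$ be the cyclic permutation $W_j\to W_{j+1}$ of the blocks, and put
$H:=\langle V,\pi^{-1}V\pi\rangle$. Then $H$ contains all transpositions of
adjacent blocks, and hence all block permutations. For $y\in\GL_{12}(\Z)$, let
$\hat y$ act by $y$ on $W_0$ and trivially elsewhere. We claim that
\begin{equation}\label{eq:sandwich}
y\in[\Lambda',\Lambda']\ \Longrightarrow\ \hat y\in H
\ \Longrightarrow\ y\in\Lambda'.
\end{equation}
The second implication holds because all nonzero blocks of elements of $H$ belong
to $\Lambda'$. For the first, conjugate the $\sigma'_i$ by block permutations and
multiply. This shows that $H$ contains ${\rm diag}(u,u,1,1,\ldots)$ and
${\rm diag}(v,1,v,1,\ldots)$ for all $u,v\in\Lambda'$. Their commutator is
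$\hat y$ with $y=[u,v]$.

Since $\hat y$ commutes with $V$, the element $w:=\hat y\pi$ satisfies
$\langle V,w^{-1}Vw\rangle=H$. As $\pi\in H$, Theorem~\ref{thm:switch} (ii) shows
that $\phi_{\hat y\pi}$ is co-tame if and only if $\hat y\in H$. The $2^q$
products $u=\iota_1^{e_1}\cdots\iota_q^{e_q}$ with $e_i\in\{0,1\}$ represent all
cosets of $[\Lambda',\Lambda']$ in $\Lambda'$. By (\ref{eq:sandwich}), it follows
that
$$
y\in\Lambda'\quad\Longleftrightarrow\quad
\phi_{\hat y\hat u\pi}\text{ is co-tame for one of these }u.
$$
These automorphisms belong to $\T_n(\Q)$, are computable from $y$, and have degree
at most $2\deg t\cdot\deg t^{-1}$. An algorithm deciding their co-tameness would
contradict Lemma~\ref{lem:inv}. This completes the proof of
Theorem~\ref{thm:undec}.

\section{Remarks}\label{sect:rmk}

\nd{\bf 7.1.}
Co-tameness fails to be a constructible condition in every dimension $n\ge3$. Let
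$k$ have characteristic zero, and let $V$ be generated by
$\sigma:=(x_1,-x_2,-x_3,x_4,\ldots,x_n)$. For $\zeta\in k^*$, let $w_\zeta$
multiply $x_1+x_2$ by $\zeta$ and $x_1-x_2$ by $\zeta^{-1}$, and fix
$x_3,\ldots,x_n$. Then $\sigma w_\zeta\sigma=w_\zeta^{-1}$, so the elements of
$\langle V,w_\zeta^{-1}Vw_\zeta\rangle$ fixing $x_3$ are the powers of
$w_\zeta^2$. By Theorem~\ref{thm:switch} (ii), the member $\phi_{w_\zeta}$ of
this algebraic family is co-tame exactly when $\zeta$ is a root of unity of odd
order. All members are stably co-tame by \cite[Cor.~2.4]{Ku}.

\smallskip

\nd{\bf 7.2.}
In characteristic zero, Anick's theorem applies to every endomorphism with
nonzero constant Jacobian. In characteristic $p$, invertibility is essential. The
endomorphism
$$\psi=(x_1+x_1^p(x_2\cdots x_n)^{p-1},x_2,\ldots,x_n)$$
has Jacobian one, but $C(\psi(\alpha)-\alpha)=\alpha$ is not closed. By
(\ref{eq:lead}), no automorphism agrees with $\psi$ modulo $\m^{\deg\psi+1}$. In
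the proof of Theorem~\ref{thm:flux}, invertibility enters through the fact that
$Y_0$ and $\PP^n$ have the same function field.

\smallskip

\nd{\bf 7.3.}
Our proof of Theorem~\ref{thm:approx} (i) counts dimensions of algebraic groups,
and we have not proved it for fields which are not algebraically closed. Also,
the integer $n_0$ depends on the number of generators of $\Lambda$, and is large.
Theorem~\ref{thm:undec} (i) leaves the small dimensions open.

\smallskip

\nd{\bf Problem.} Is co-tameness decidable for elements of $\T_3(\Q)$?

\end{document}
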